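\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ct}[1]{\fbox{\rm #1}}

\begin{document}

\title[Contact conics and unirationality]
{Contact conics and unirationality of del Pezzo surfaces of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every diagonal del Pezzo surface of degree $2$ with a
rational point is unirational, over any field of characteristic not $2$.
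The same holds for every del Pezzo surface of degree $2$ whose branch
quartic has a rational pair of bitangents, or has a rational hyperflex and
a rational point of order $2$ on its Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic different from $2$, and let $X$ be a
smooth del Pezzo surface of degree $2$ over $k$.  It is given by an
equation $w^2=F$ in $\bbP(1,1,1,2)$, where $F=0$ is a smooth plane quartic
curve $B$.  We call $X$ \emph{unirational} if there is a dominant rational
map $\bbP^2\dashrightarrow X$ defined over $k$.  It is an old problem to
decide whether $X$ is unirational as soon as it has a $k$-point.

Manin \cite{Manin} gave a construction which starts from a sufficiently
general point.  Salgado, Testa and V\'arilly-Alvarado \cite{STVA} showed
that it suffices for the point to lie neither on the ramification curve nor
on four exceptional curves.  Their paper and that of Festi and van Luijk
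\cite{FvL} also settle the case of finite fields.  Gao \cite{Gao} removed
the condition on the exceptional curves.  This leaves the points on the
ramification curve, which we identify with $B$.  For these, Shramov
\cite{Shr} proved that $X$ is unirational if $B$ has a $k$-point which is
neither a hyperflex nor a fixed point of an involution of $B$.

Our subject is the two kinds of points left out by Shramov's theorem.
Recall that a point $\eta$ of order $2$ on the Jacobian $\Jac(B)$ determines
a pencil $|K_B+\eta|$.  For each divisor $D$ in this pencil, $2D$ is cut out
by a conic, called a \emph{contact conic} of $\eta$.  Six of these conics
are reducible, and each of the six is a pair of bitangents (see
Section~6.1~of~\cite{CAG}).

\begin{thm}\label{thm:main}
Suppose that $B$ has a $k$-point $p$ and that $\Jac(B)$ has a $k$-point
$\eta$ of order $2$.  Then $X$ is unirational in each of the following
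cases:
\begin{enumerate}
\item[\ct{I}] $p$ is an inflection point of $B$, possibly a hyperflex,
\item[\ct{R}] one of the reducible contact conics of $\eta$ is defined over
$k$,
\item[\ct{N}] no involution of $\bbP^2$ fixes $p$ and maps every contact
conic of $\eta$ to itself.
\end{enumerate}
\end{thm}

Together with Gao's theorem, this solves the problem for several classes of
surfaces, with no condition on the position of the point.  The first is the
class of diagonal surfaces, whose arithmetic was studied by Kresch and
Tschinkel \cite{KT}.

\begin{cor}\label{cor:main}
A del Pezzo surface $X$ of degree $2$ with a $k$-point is unirational if one
of the following holds:
\begin{enumerate}
\item $X$ is given by $w^2=a_0x_0^4+a_1x_1^4+a_2x_2^4$,
\item the union of some two distinct bitangents of $B$ is defined over $k$,
\item $B$ has a hyperflex defined over $k$, and the Galois group of $k$ acts
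on the $28$ bitangents through a group of order prime to $3$.
\end{enumerate}
\end{cor}

We do not solve the problem for all surfaces.  It remains open for a
hyperflex when $\Jac(B)$ has no $k$-point of order $2$.  It also remains
open for a fixed point of an involution when no such $k$-point satisfies the
conditions of Theorem~\ref{thm:main}; see Remark~\ref{rem:left}.

The proof uses the elliptic fibration on $X$ defined by the lines through
$p$.  From $\eta$ we build a $2$-covering $T$ of this fibration which is at
the same time a conic bundle with six singular fibers.  In cases \ct{I} and
\ct{R} the surface $T$ has a $k$-point, and a theorem of Koll\'ar and Mella
\cite{KM} applies to it.  In case \ct{N} we do not need a $k$-point on $T$.
Instead, we find a pair of conjugate points which lie on different conics
but on the same curve of genus one.

The map from a curve $\zeta^2=\text{quartic}$ to its Jacobian is classical
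\cite{Weil}.  The idea of dominating one del Pezzo surface by another
through a map of degree $4$ appears in the work of Cheltsov, Loginov, Orlov
and Prokhorov \cite{CLOP} on surfaces of degree $1$.

\section{Preliminaries}

We will use the following known results.  Part (3) is needed only for
Corollary~\ref{cor:main}.

\begin{thm}\label{thm:known}
A del Pezzo surface $X$ of degree $2$ over $k$ is unirational in each of the
following cases:
\begin{enumerate}
\item $k$ is finite {\rm(\cite{STVA}, \cite{FvL})},
\item there is a non-constant $k$-morphism $\bbP^1\to X$
{\rm(\cite{STVA}, Theorem~3.2)},
\item $X$ has a $k$-point outside the ramification curve
{\rm(\cite{Gao}, Corollary~2)}.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{KM}, Corollary~8]\label{thm:KM}
Let $T\to\bbP^1$ be a smooth projective conic bundle surface over $k$ with
at most $7$ singular geometric fibers.  If $T$ has a $k$-point, then $T$ is
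unirational.
\end{thm}

By Theorem~\ref{thm:known}(1), we may assume from now on that $k$ is
infinite.  A non-constant rational map $\bbA^2\dashrightarrow X$ over $k$ is
then non-constant on some line defined over $k$.  Thus, in order to prove
that $X$ is unirational, it suffices to find one such map.

Let $p$ and $\eta$ be as in Theorem~\ref{thm:main}.  We begin by putting $F$
in a normal form.

\begin{lem}\label{lem:normal}
There are coordinates $(x:t:y)$ over $k$ in which $p=(1:0:0)$ and
\begin{equation}\label{eq:F}
F=\lambda(\beta xt+g_1)^2+(xy+g_2)(x^2-\lambda g_0),
\end{equation}
where $\lambda\in k^\times$, $\beta\in k$, and $g_0,g_1,g_2$ are quadratic
forms in $t,y$ over $k$.  The contact conics of $\eta$ are given by
\begin{equation}\label{eq:Qs}
Q_s=(x^2-\lambda g_0)-2\lambda s(\beta xt+g_1)-\lambda s^2(xy+g_2),
\qquad s\in\bbP^1,
\end{equation}
where $Q_\infty=xy+g_2$.  The three quadratic forms in parentheses are
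linearly independent and have no common zero.
\end{lem}

\begin{proof}
Since $B$ has a $k$-point, the class $K_B+\eta$ is represented by an
invertible sheaf $M$ over $k$.  By Riemann--Roch, $h^0(M)=2$.  If $M$ had a
base point $a$, then $\eta\sim a-a'$ for some point $a'\ne a$.  This would
give $2a\sim2a'$, which is impossible because $B$ is not hyperelliptic.

Choose a basis $\sigma_1,\sigma_2$ of $H^0(B,M)$ with $\sigma_1(p)=0$, and
an isomorphism $M^{\otimes2}\cong\calO_B(2)$.  Each product
$\sigma_i\sigma_j$ is the restriction of a unique quadratic form $P_{ij}$.
The forms $P_{11},P_{12},P_{22}$ are linearly independent, since
$\sigma_1/\sigma_2$ is not constant.  The forms $P_{11}$ and $P_{22}$ are
coprime, since a common component would meet $B$ at a base point of $M$.

The quartic form $P_{12}^2-P_{11}P_{22}$ vanishes on $B$.  If it were zero,
then $P_{11}$ would be the square of a linear form over $\bar k$, and $\eta$
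would be trivial.  Hence
\[
F=\lambda(P_{12}^2-P_{11}P_{22})
\]
for some $\lambda\in k^\times$.  A common zero of the $P_{ij}$ would lie on
$B$ and be a base point of $M$, so there is none.

Take coordinates with $p=(1:0:0)$, and let $x$ be the first of them.  We
rescale the isomorphism $M^{\otimes2}\cong\calO_B(2)$ so that
$P_{22}(1,0,0)=1$.  Write $-\lambda P_{11}=x\ell+g_2$, where $\ell$ and
$g_2$ do not involve $x$.  Then $\ell$ is the coefficient of $x^3$ in $F$.
It is not zero, because $B$ is smooth at $p$, so we may take $y=\ell$.

The coefficient of $x$ in $P_{12}$ has the form $\beta t+\gamma y$.
Replacing $\sigma_2$ with $\sigma_2+\lambda\gamma\sigma_1$, we make
$\gamma=0$.  Finally, adding to $x$ a linear form in $t,y$, we remove from
$P_{22}$ the term linear in $x$.  This gives \eqref{eq:F}.  The form $Q_s$
restricts to $(\sigma_2-\lambda s\sigma_1)^2$, which proves \eqref{eq:Qs}.
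\end{proof}

The tangent line to $B$ at $p$ is $y=0$.  Let
\begin{equation}\label{eq:c}
c=g_2(1,0)+\lambda\beta^2
\end{equation}
be the coefficient of $x^2t^2$ in $F$.  Then $p$ is an inflection point if
and only if $c=0$.

\section{An auxiliary conic bundle}

Completing the square in \eqref{eq:Qs}, we obtain
\begin{equation}\label{eq:square}
Q_s=\bigl(x-\lambda(\tfrac12s^2y+\beta st)\bigr)^2-\lambda\Phi,
\end{equation}
where
\begin{equation}\label{eq:Phi}
\Phi=g_2s^2+2g_1s+g_0+\lambda(\tfrac12s^2y+\beta st)^2 .
\end{equation}
We regard $\Phi$ as a quadratic form in $t,y$ and write
\[
\Phi=\Phi_2(s)t^2+\Phi_1(s)ty+\Phi_0(s)y^2,\qquad
\Delta=\Phi_1^2-4\Phi_0\Phi_2 .
\]
Up to terms of lower degree in $s$, we have
\begin{equation}\label{eq:top}
\Phi_2=cs^2+\cdots,\qquad
\Phi_1=\lambda\beta s^3+\cdots,\qquad
\Phi_0=\tfrac14\lambda s^4+\cdots .
\end{equation}
By \eqref{eq:square}, the determinant of $Q_s$ is $-\lambda^2\Delta/4$.  We
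view $\Delta$ as a binary form of degree $6$.  Its roots in $\bbP^1$ are
then the parameters of the reducible contact conics.

\begin{lem}\label{lem:six}
The form $\Delta$ has six distinct roots.
\end{lem}

\begin{proof}
Let $\Sigma\subset\bbP^1\times\bbP^2$ be the surface $Q_s(x,t,y)=0$.  By
Lemma~\ref{lem:normal}, it is a finite double cover of $\bbP^2$.  The
discriminant of $Q_s$ with respect to $s$ is $4\lambda F$, so the cover is
branched along $B$ and $\Sigma$ is smooth.  If $\det Q_s$ vanished to order
at least $2$ at some $s_0$, then $\Sigma$ would be singular at one of the
singular points of the conic $Q_{s_0}$.
\end{proof}

Let $T\to\bbP^1$ be the conic bundle which is given over $\bbA^1$ by
\[
\zeta^2=\Phi_2(s)t^2+\Phi_1(s)ty+\Phi_0(s)y^2,
\qquad (t:y:\zeta)\in\bbP^2,
\]
and is extended over $s=\infty$ by the substitution $s=1/s'$, $t=t'/s'$,
$\zeta=\zeta'/s'^2$.  By \eqref{eq:top}, its fiber at infinity is
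\begin{equation}\label{eq:infty}
\zeta'^2=ct'^2+\lambda\beta t'y+\tfrac14\lambda y^2 .
\end{equation}
The discriminant of this conic bundle is the binary form $\Delta$.  By
Lemma~\ref{lem:six}, $T$ is a smooth projective surface with six singular
fibers, and each of these is a pair of distinct lines.

From now on we set $y=1$ and write $\Phi(s,t)$.  For a general fixed $t$,
the equation $\zeta^2=\Phi(s,t)$ defines a curve of genus one on $T$.  The
next lemma turns a divisor of degree $2$ on this curve into a point of $X$.

\begin{lem}\label{lem:key}
Let $K$ be an extension field of $k$ and let $t\in K$.  Suppose that
$\Phi(s,t)$ is a square in $K[s]/(h)$ for some monic quadratic polynomial
$h\in K[s]$.  Then there are $x,w\in K$ with $w^2=F(x,t,1)$.
\end{lem}

\begin{proof}
Write $h=s^2-2as+2b$ and put $m=a+\beta t$.  Then
$\tfrac12s^2+\beta st\equiv ms-b$ modulo $h$.  Let $\xi s+\rho$ be a square
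root of $\Phi(s,t)$ modulo $h$.  By \eqref{eq:Phi}, there is $x\in K$ such
that
\[
(\xi s+\rho)^2=g_2s^2+2g_1s+g_0+\lambda(ms-b)^2+xh .
\]
Put $n=x+\lambda b$.  Comparing the coefficients of $s^2$, $s$ and $1$, we
find
\[
x+g_2=\xi^2-\lambda m^2,\qquad
\beta xt+g_1=\xi\rho+mn,\qquad
x^2-\lambda g_0=n^2-\lambda\rho^2 .
\]
Substituting in \eqref{eq:F} gives
\[
F(x,t,1)=\lambda(\xi\rho+mn)^2+(\xi^2-\lambda m^2)(n^2-\lambda\rho^2)
=(\xi n+\lambda m\rho)^2 . \qedhere
\]
\end{proof}

\begin{prop}\label{prop:T}
If $T$ has a $k$-point, then $X$ is unirational.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:KM}, there is a dominant rational map
$\bbA^2\dashrightarrow T$.  It gives elements $s_0,t,\zeta$ of
$K=k(\bbA^2)$ with $\zeta^2=\Phi(s_0,t)$, $\zeta\ne0$ and $t\notin k$.
Modulo $h=(s-s_0)^2$, the polynomial $\Phi(s,t)$ is the square of
\[
\zeta+\frac{1}{2\zeta}\,\frac{\partial\Phi}{\partial s}(s_0,t)\,(s-s_0).
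\]
Lemma~\ref{lem:key} yields a rational map $\bbA^2\dashrightarrow X$, and
this map is not constant because $t\notin k$.
\end{proof}

\section{Inflection points and pairs of bitangents}

Suppose that $p$ is an inflection point.  Then $c=0$, and the fiber
\eqref{eq:infty} contains the $k$-point $(t':y:\zeta')=(1:0:0)$.

Suppose instead that a reducible contact conic is defined over $k$.  By
Lemma~\ref{lem:normal}, the map $s\mapsto Q_s$ is a closed embedding of
$\bbP^1$ in the space of conics.  So our conic corresponds to a root of
$\Delta$ in $\bbP^1(k)$.  The singular point of the fiber of $T$ over this
root is a $k$-point.

In both cases Proposition~\ref{prop:T} applies, and we have proved:

\begin{thm}[Cases \ct{I} and \ct{R}]\label{thm:IR}
If $p$ is an inflection point, or if a reducible contact conic of $\eta$ is
defined over $k$, then $X$ is unirational.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:main}, parts {\rm(2)} and {\rm(3)}]
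For (2), we may assume by Theorem~\ref{thm:known}(3) that $B$ has a
$k$-point.  Let the two bitangents cut out the divisors $2D_1$ and $2D_2$.
The class
\[
\eta=D_1+D_2-K_B\sim D_1-D_2
\]
is defined over $k$ and is killed by $2$.  It is not zero, since
$D_1\ne D_2$ and $B$ is not hyperelliptic.  The union of the two bitangents
is a contact conic of $\eta$, so we are in case \ct{R}.

For (3), by case \ct{I} it suffices to find a non-zero Galois-invariant
vector in $V=\Jac(B)[2]\cong\bbF_2^6$.  Let $G\subset\Sp_6(\bbF_2)$ be the
image of the Galois group.  The group $\Sp_6(\bbF_2)$ acts faithfully and
transitively on the $28$ odd theta characteristics, that is, on the
bitangents.  The tangent line at the hyperflex is a bitangent fixed by $G$.
Hence $|G|$ divides
\[
|\Sp_6(\bbF_2)|/28=2^7\cdot3^4\cdot5 .
\]
By hypothesis it then divides $2^7\cdot5$, and so $G$ is solvable.

If $V$ were irreducible, then $G$ would have no non-trivial normal
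$2$-subgroup, and so it would have a normal subgroup of order $5$.  The
fixed space of that subgroup has dimension $2$ and is $G$-invariant, a
contradiction.  Thus there is a proper non-zero invariant subspace $W$.
Replacing $W$ with its orthogonal complement if necessary, we have
$\dim W\le3$.  The order of $\GL_3(\bbF_2)$ is prime to $5$, so $G$ acts on
$W$ through a $2$-group and fixes a non-zero vector.
\end{proof}

\section{Conjugate fibers}

In this section we apply Lemma~\ref{lem:key} to a polynomial $h$ with
distinct roots.

\begin{thm}[Case \ct{N}]\label{thm:N}
If no involution of $\bbP^2$ fixes $p$ and maps every contact conic of
$\eta$ to itself, then $X$ is unirational.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:IR}, we may assume that $c\ne0$ and that $\infty$ is not
a root of $\Delta$.  Thus $\deg\Phi_2=2$ and $\deg\Delta=6$.  Write
\begin{equation}\label{eq:ed}
\Phi(s,t)=\Phi_2(s)\bigl((t+e(s))^2-d(s)\bigr),\qquad
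e=\frac{\Phi_1}{2\Phi_2},\quad d=\frac{\Delta}{4\Phi_2^2}.
\end{equation}
At $s=\infty$ the function $d$ has a double pole, while $e$ has at most a
simple pole.

First we show that $e$ is not constant.  If it were, then
$\deg\Phi_1\le2$, so $\beta=0$ by \eqref{eq:top}.  The form $\Phi$ would be
invariant under $t\mapsto-t-2ey$ for every $s$.  By \eqref{eq:Phi}, so would
$g_0$, $g_1$ and $g_2$.  The involution
\[
(x:t:y)\mapsto(x:-t-2ey:y)
\]
would then fix $p$ and preserve every $Q_s$, contrary to the hypothesis.

Let $K=k(u_0,u_1)$, where $u_0,u_1$ are independent variables, and set
\[
h=\frac{\Phi_2(s)-(u_1s+u_0)^2}{c-u_1^2}\in K[s].
\]
This is a monic quadratic polynomial.  The discriminant of its numerator is
a polynomial in $u_0,u_1$ in which the monomial $u_0^2$ has coefficient
$4c\ne0$.  So $h$ has distinct roots $s_1,s_2$ in a separable closure of
$K$.  The equations $(u_1s_i+u_0)^2=\Phi_2(s_i)$ show that $u_0$ and $u_1$
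are algebraic over $k(s_1,s_2)$.  Hence $s_1$ and $s_2$ are algebraically
independent over $k$.

In particular, the values $e_i=e(s_i)$ and $d_i=d(s_i)$ are defined.  Since
neither $e$ nor $d$ is constant, we have $e_1\ne e_2$ and $d_1\ne d_2$.
Define
\[
v=\frac{d_1-d_2}{2(e_1-e_2)},\qquad
t=\frac{v^2+d_1}{2v}-e_1=\frac{v^2+d_2}{2v}-e_2 .
\]
Both $v$ and $t$ are symmetric in $s_1,s_2$, so they belong to $K$.  They
satisfy
\begin{equation}\label{eq:v}
v^2-2v(t+e_i)+d_i=0,\qquad i=1,2,
\end{equation}
or equivalently $(t+e_i)^2-d_i=(t+e_i-v)^2$.  The polynomial $\Phi_2$ is
invertible modulo $h$, and it follows from \eqref{eq:ed} that
\[
\Phi(s,t)=\bigl((u_1s+u_0)(t+e(s)-v)\bigr)^2
\quad\text{in }K[s]/(h).
\]
Lemma~\ref{lem:key} now gives a $K$-point $(x:t:1:w)$ of $X$, that is, a
rational map $\bbA^2\dashrightarrow X$.

It remains to show that this map is not constant.  Suppose that $t\in k$.
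By \eqref{eq:v}, the element $v$ is algebraic both over $k(s_1)$ and over
$k(s_2)$.  Since $s_1$ and $s_2$ are algebraically independent, $v$ is
algebraic over $k$.  As $v\in K$, we get $v\in k$.  Now $s_1$ is
transcendental over $k$, so \eqref{eq:v} gives the identity
\[
d(s)=2v\bigl(t+e(s)\bigr)-v^2
\]
in $k(s)$.  The left side has a double pole at infinity and the right side
does not.  This contradiction shows that $t\notin k$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:IR}~and~\ref{thm:N}.

\begin{remark}\label{rem:left}
Suppose that $p$ and $\eta$ are defined over $k$, but that none of the
constructions above applies.  Then $c\ne0$ and $e$ is constant.  After a
translation of $t$, we have $\beta=0$, and $g_0,g_1,g_2$ are linear
combinations of $t^2$ and $y^2$.  Moreover, the conic bundle
\[
T:\ \zeta^2=\Phi_2(s)t^2+\Phi_0(s)y^2
\]
has no $k$-point.  We do not know whether $X$ is always unirational in this
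case.
\end{remark}

\section{Diagonal surfaces}

\begin{proof}[Proof of Corollary~\ref{cor:main}, part {\rm(1)}]
Let $F=a_0x_0^4+a_1x_1^4+a_2x_2^4$.  By Theorem~\ref{thm:known}(3), we may
assume that $B$ has a $k$-point $p$.  The substitution $z_i=x_i^2$ maps $B$
onto the smooth conic $\sum a_iz_i^2=0$.  This conic has a $k$-point, so it
is isomorphic to $\bbP^1$.  Let $M$ be the pull-back of $\calO_{\bbP^1}(1)$
to $B$, and let $\sigma_1,\sigma_2$ be the pull-backs of the coordinates.
Then $M^{\otimes2}\cong\calO_B(2)$, and the products $\sigma_i\sigma_j$ span
the net $\langle x_0^2,x_1^2,x_2^2\rangle$.

If $M$ were isomorphic to $\calO_B(1)$, then $\sigma_1$ and $\sigma_2$ would
be linear forms, and the net would have a base point.  Thus the class $\eta$
of $M\otimes\calO_B(-1)$ is a $k$-point of order $2$.  Its contact conics
are parametrized by a smooth conic in the plane of the net.

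If a coordinate of $p$ is zero, then $p$ is a hyperflex and we are in case
\ct{I}.  Suppose that no coordinate of $p$ is zero.  A projective
transformation which preserves every contact conic acts on the plane of the
net and fixes a smooth conic there pointwise, so it acts trivially on that
plane.  Hence it preserves each of the lines $x_i=0$ and is diagonal.  If it
also fixes $p$, then it is the identity.  So we are in case \ct{N}.
\end{proof}

\begin{example}
Consider the surface
\[
w^2=a(x_0^4-x_1^4)+bx_2^4,\qquad a,b\in k^\times .
\]
Its evident points $(1:\pm1:0:0)$ are hyperflexes of $B$, and they are also
fixed by the involution $x_2\mapsto-x_2$.  Put $x_0=x+y/(8a)$,
$x_1=x-y/(8a)$ and $x_2=t$.  The equation becomes
\[
w^2=bt^4+xy(x^2+Ay^2),\qquad A=1/(64a^2).
\]
This is \eqref{eq:F} with $\lambda=b$, $\beta=0$, $g_2=0$, $g_1=t^2$ and
$g_0=-Ay^2/b$.  The surface $T$ is
\[
\zeta^2=2st^2+\tfrac14bs^4-A/b .
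\]
It has a parametrization by two variables $\mu,\nu$, given by
\[
s=2\mu^2,\qquad \zeta-2\mu t=\nu,\qquad
\zeta+2\mu t=\frac{4b\mu^8-A/b}{\nu}.
\]
Put $\xi=(2t^2+bs^3)/(2\zeta)$.  The proofs of Lemma~\ref{lem:key} and
Proposition~\ref{prop:T} give the following points of $X$, with $y=1$:
\[
x=\xi^2-bs^2,\qquad
w=\xi\bigl(x+\tfrac12bs^2\bigr)+bs(\zeta-s\xi).
\]
\end{example}

\end{document}
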